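\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{IntroTheorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\calA}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title{Linear precision for tuned toric patches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shapes of the toric surface patches that have rational linear precision for some choice of weights and control points, a problem that goes back to Krasauskas. Up to dilation, they are exactly the lattice polygons with at most five sides, and smooth polygons need no dilation. In dimension three such a patch has at most eight facets, and the smooth polytopes that occur are, up to dilation, exactly those of seven combinatorial types. In every dimension only finitely many combinatorial types occur.
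\end{abstract}
\maketitle

\section*{Introduction}

A patch has linear precision if its blending functions reproduce affine functions. B\'ezier triangles and tensor product patches have this property, and one would like to have it for the multi-sided toric patches of Krasauskas~\cite{Kr02}. A toric patch has one blending function for each point of a finite set $\calA\subset\Z^n$. The convex hull $\Delta$ of $\calA$ is its {\sl shape}, and the patch is {\sl full} if $\calA=\Delta\cap\Z^n$.

Krasauskas~\cite[Problem~3]{Kr06} asked for the toric patches that have a rational reparameterization with linear precision. As Garcia-Puente and Sottile~\cite{GS} explain, he allowed the control points to move within $\Delta$. They call the adjustment of weights and control points {\sl tuning}.\medskip

\noindent{\bf Definition.}
A {\sl tuning} of a toric patch onto a convex polytope $P\subset\R^n$ is a choice of weights $w_a>0$ and control points $b_a\in P$ for $a\in\calA$ with the following property. After composition with a homeomorphism $P\to\Delta$, the normalized blending functions are rational functions $\beta_a$, and
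\[
  \sum_{a\in\calA}\beta_a(p)\,b_a\ =\ p\qquad\mbox{for all }p\in P\,.
\]
The original problem is the case where $P=\Delta$ and $b_a=a$ at the vertices.\medskip

Later work has concentrated on the special case in which $b_a=a$ for every $a$. Graf von Bothmer, Ranestad, and Sottile~\cite{BRS} solved that case for surfaces, where only certain triangles, rectangles, and trapezoids occur. They offered their classification as a first step toward the general problem. The same special case is studied in higher dimensions in~\cite{ClC,DDPS,DL}. For the general problem, Krasauskas and Kar\v{c}iauskas tuned one pentagonal patch~\cite[Example~3.16]{GS}, so tuning does give new shapes. We know of no earlier proof that any shape is impossible. Our first result says which polygons occur.

\begin{IntroTheorem}\label{T:surfaces}
Let $\Delta$ be a lattice polygon with $m$ sides.
\begin{enumerate}
\item If $m\geq6$, then no toric patch of shape $\Delta$ can be tuned.
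\item If $m\leq5$ and $\Delta$ is smooth, then the full patch of shape $\Delta$ can be tuned onto every convex $m$-gon.
\item If $m\leq5$ and $\Delta$ is arbitrary, then for some $k\geq1$ there is a toric patch of shape $k\Delta$ that can be tuned onto every convex $m$-gon.
\end{enumerate}
\end{IntroTheorem}

Thus no choice of degree, weights, and control points gives linear precision to a hexagonal toric patch. The answer for solids depends on the position of the facets of $P$. Call a simple three-dimensional polytope {\sl admissible} if each facet has at most five sides, and either there are at most seven facets, or there are eight and five of their planes pass through a point of $\P^3$.

\begin{IntroTheorem}\label{T:solids}
Let $\Delta$ be a lattice polytope of dimension three.
\begin{enumerate}
\item If a toric patch of shape $\Delta$ can be tuned, then $\Delta$ has at most eight facets, each with at most five sides.
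\item Let $\Delta$ be smooth. The full patch of shape $k\Delta$ can be tuned onto $P$ for some $k$, or equivalently for all large $k$, if and only if $P$ is admissible and combinatorially equivalent to $\Delta$.
\end{enumerate}
\end{IntroTheorem}

Admissible polytopes have seven combinatorial types. These are the tetrahedron, the triangular prism, the cube, the pentagonal prism, the triangular prism with a vertex cut off, the cube with a vertex cut off, and the pentagonal prism with an edge of a pentagon cut off. In both theorems the tuning may be chosen to induce any given combinatorial equivalence, so they apply to the original problem.

\begin{IntroTheorem}\label{T:finite}
In each dimension $n$, the shapes of toric patches that can be tuned have finitely many combinatorial types. The largest number of facets is at least $3n-1$, with equality for $n\leq3$.
\end{IntroTheorem}

Three questions remain open. The patch in Theorem~\ref{T:surfaces}(3) cannot always be full (Remark~\ref{R:lattice}), and we do not decide when it can. For solids that are not smooth we give only necessary conditions. We also do not know whether $3n-1$ is the maximum when $n\geq4$.

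In Section~\ref{S:tuned} we recall the algebraic form of the problem and tune a pentagonal patch onto an arbitrary convex pentagon. In Section~\ref{S:surfaces} we show that the domain $P$ of a tuning is a birational image of an orthant, state our restrictions on such polytopes, and deduce Theorem~\ref{T:surfaces}. Section~\ref{S:orthants} proves these restrictions in dimensions two and three. Sections~\ref{S:solids} and~\ref{S:higher} contain the proofs of Theorems~\ref{T:solids} and~\ref{T:finite}.

Our obstructions are adjoint forms of the kind that Coolidge~\cite{Co} used to study the Cremona equivalence of plane curves, and that Calabri and Ciliberto~\cite{CC} applied to unions of lines. Convexity is what allows us to construct them. For toric varieties we refer to~\cite{CLS}.\medskip

\noindent{\bf Notation.}
Polytopes are convex and have full dimension unless we say otherwise. A lattice polytope is {\sl smooth} if its toric variety is smooth. We write $P=\{h_1\geq0,\dotsc,h_d\geq0\}$ with one affine function $h_i$ for each facet. These {\sl facet forms} are also regarded as linear forms on $\P^n$. They span the extreme rays of a pointed cone, so any three of them are linearly independent.

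\section{Tuned toric patches}\label{S:tuned}

Let $X$ be the toric variety of $\Delta$ with respect to the lattice generated by the differences of points of $\calA$. Let $x_1,\dotsc,x_n$ be coordinates on its torus, and let $X_\geq$ be the closure in $X$ of the positive orthant. Up to a common factor, the toric blending functions are the terms $w_ax^a$ composed with a homeomorphism $\Delta\to X_\geq$ that respects faces~\cite{Kr02,GS}. The weights and control points define a rational map
\begin{equation}\label{E:tau}
  \tau(x)\ :=\ \frac{\sum_{a\in\calA}w_ax^a\,b_a}{\sum_{a\in\calA}w_ax^a}\,,
\end{equation}
which is regular at every point of $X_\geq$. A reparameterization with linear precision amounts to an inverse of $\tau$. This gives the following criterion.

\begin{proposition}[{\cite[Sections 1 and 2]{GS}}]\label{P:GS}
Positive weights and control points in $P$ form a tuning onto $P$ if and only if $\tau$ is birational and maps $X_\geq$ bijectively onto $P$.
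\end{proposition}

We will recover weights and control points from polynomials.

\begin{lemma}\label{L:polys}
Let $\tau$ be a real rational map from the torus to $\R^n$. Suppose that $F\neq0$ and all of $H_i:=F\cdot(h_i\circ\tau)$ are Laurent polynomials with nonnegative coefficients. Then $\tau$ has the form~\eqref{E:tau}, where $F=\sum_{a\in\calA}w_ax^a$, $w_a>0$, and $b_a\in P$.
\end{lemma}

\begin{proof}
The coefficient of $x^a$ in $F\cdot(h\circ\tau)$ depends linearly on the affine function $h$, and is nonnegative for each facet form. It therefore equals $w_ah(b_a)$ for some $w_a\geq0$ and $b_a\in P$.
\end{proof}

A projective transformation under which $P$ stays bounded preserves the $H_i$ and replaces $F$ by another positive combination of them. Hence only the projective class of $P$ matters.

\begin{example}[Triangles and quadrilaterals]\label{Ex:quad}
The classical patches with $F=1+x+y$ and $F=(1+x)(1+y)$ are tuned onto a triangle and onto the unit square. The facet forms of any quadrilateral, in cyclic order, satisfy a relation $c_1h_1+c_3h_3=c_2h_2+c_4h_4$ with $c_i>0$ given by $3\times3$ minors. Dividing $c_1h_1$ and $c_2h_2$ by this common value gives a projective map onto the unit square. So these patches can be tuned onto every triangle and every quadrilateral.
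\end{example}

\begin{example}[Pentagons]\label{Ex:pent}
The following formulas are modeled on the patch of Krasauskas and Kar\v{c}iauskas. Applying Example~\ref{Ex:quad} to four of the sides puts any pentagon in the form
\[
  P\ =\ \{(s,t)\in[0,1]^2\,:\,h:=1-\beta s-\alpha t\geq0\}\,,
\]
where $\alpha,\beta<1$ and $\gamma:=\alpha+\beta-1>0$. The polynomials
\begin{align*}
  \ell_1&:=1+\alpha x+(1-\alpha)y\,,& c&:=1+\alpha x+\beta y+\gamma xy\,,\\
  \ell_2&:=1+(1-\beta)x+\beta y\,,& F&:=(1+x)(1+y)(1+\alpha x+\beta y)
\end{align*}
have positive coefficients. The exponents of $F$ are all the lattice points of the smooth pentagon $0\leq i,j\leq2$, $i+j\leq3$. Define $\tau=(s,t)$ by
\[
  Fs\ =\ x(1+y)\ell_1\,,\qquad Ft\ =\ y(1+x)\ell_2\,.
\]
Expanding gives
\[
  F(1-s)=(1+y)c\,,\qquad F(1-t)=(1+x)c\,,\qquad Fh=\ell_1\ell_2\,,
\]
so Lemma~\ref{L:polys} applies. We also have $F(h+\gamma t)=\ell_2c$ and $F(h+\gamma s)=\ell_1c$. Thus $\tau$ has the inverse
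\[
  x\ =\ \frac{s\,(h+\gamma t)}{(1-s)\,h}\,,\qquad
  y\ =\ \frac{t\,(h+\gamma s)}{(1-t)\,h}\,.
\]
This is the map to $X$ whose homogeneous coordinates for the rays $(1,0)$, $(0,1)$, $(-1,0)$, $(-1,-1)$, $(0,-1)$ are
\[
  s(h+\gamma t)\,,\quad t(h+\gamma s)\,,\quad 1-s\,,\quad h\,,\quad 1-t\,.
\]
On $P$ these are nonnegative, and they vanish exactly on the five sides, in cyclic order. So the inverse is regular on $P$ and takes it into $X_\geq$. Hence $\tau$ is a tuning onto $P$.
\end{example}

In both examples we may label the sides of $P$ in any cyclic order. Moreover, $\tau$ and $\tau^{-1}$ depend regularly on the facet forms of $P$.

\section{Surface patches}\label{S:surfaces}

\subsection{A necessary condition}

\begin{definition}
A polytope $P\subset\R^n$ is a {\sl birational orthant} if the field of real rational functions on $\R^n$ has generators $x_1,\dotsc,x_n$ such that $P$ agrees with $\{x_1>0,\dotsc,x_n>0\}$ outside some algebraic hypersurface.
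\end{definition}

\begin{lemma}\label{L:domain}
If a toric patch of shape $\Delta$ is tuned onto $P$, then $P$ is a birational orthant and is combinatorially equivalent to $\Delta$.
\end{lemma}

\begin{proof}
The coordinates of $\tau^{-1}$ give the first statement. For the second, $\tau\colon X_\geq\to P$ is a homeomorphism, so it preserves boundaries. Being analytic and injective, it maps each facet of $X_\geq$ into a single facet of $P$, with image Zariski dense in the hyperplane. A birational map cannot send two divisors onto the same divisor. Thus each facet of $P$ is the image of exactly one facet of $X_\geq$. As $\tau$ is a bijection, it preserves intersections of facets.
\end{proof}

All our negative results come from the next theorem, in which weights and control points no longer appear. We prove (1)--(3) in Section~\ref{S:orthants} and (4) in Section~\ref{S:higher}.

\begin{theorem}\label{T:orthants}
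Let $P$ be a birational orthant of dimension $n\geq2$.
\begin{enumerate}
\item The facets and vertex figures of $P$ are birational orthants.
\item If $n=2$, then $P$ has at most five sides.
\item If $n=3$, then $P$ has at most eight facets. If it has eight, then five of their planes pass through a point of $\P^3$.
\item The number of facets of $P$ is bounded in terms of $n$.
\end{enumerate}
\end{theorem}

\subsection{Moves}

We identify a ray with its primitive generator. Let $v$ be a ray of a complete fan $\Sigma$ in the plane. Apply the shear
\[
  w\ \longmapsto\ w+|\det(v,w)|\,v
\]
to the rays on one side of the line $\R v$, and leave the other rays fixed. This preserves their cyclic order. If the new rays still positively span the plane, they form a complete fan $\Sigma'$. We say that $\Sigma'$ is obtained from $\Sigma$ by a {\sl move at $v$}.

The substitution in the next lemma is a mutation in the sense of~\cite{ACGK}. It also produces the trapezoids of~\cite{BRS} from rectangles. In the lemma the exponents of each patch affinely generate $\Z^2$.

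\begin{lemma}\label{L:move}
Suppose that $\Sigma'$ is obtained from $\Sigma$ by a move. If a patch whose shape has normal fan $\Sigma'$ can be tuned onto $P$, then so can a patch whose shape has normal fan $\Sigma$.
\end{lemma}

\begin{proof}
Choose coordinates so that $v=(0,1)$ and the move sends $(-p,q)$ to $(-p,q+p)$ for $p>0$. Let $F'$ and $H'_i$ be the polynomials of the given tuning. We may assume that the exponents of $y$ in $F'$ range from $0$ to $r$. Set
\[
  F\ :=\ (1+x)^r\,F'\Bigl(x,\frac{y}{1+x}\Bigr)\,,
\]
and define $H_i$ from $H_i'$ by the same formula. These polynomials have nonnegative coefficients. The Newton polygon of $F$ is that of $F'$ with the row at height $j$ lengthened to the right by $r-j$. Its normal fan is $\Sigma$.

The substitution is birational and bijective on the positive quadrant. On each edge, the restrictions of $F$ and the $H_i$ differ from those of $F'$ and the $H'_i$ only by a common factor and an invertible monomial substitution. So the new map is also bijective on the boundary, and Lemma~\ref{L:polys} and Proposition~\ref{P:GS} apply.
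\end{proof}

\begin{lemma}\label{L:smoothing}
A complete fan with at most five rays that refines the fan of $\P^2$ can be made smooth by moves.
\end{lemma}

\begin{proof}
We first show that moves suffice for a complete fan with the following property.
\begin{itemize}
\item[$(*)$] It has opposite rays $\pm a$, is smooth on one side of $\R a$, and has a single ray $w$ on the other side.
\end{itemize}
Let $b$ be the ray next to $-a$ on the smooth side, and write $w=ra-sb$ with $s>0$. If $s=1$, the fan is smooth. Otherwise, moves at $\pm a$ change $r$ by $\pm s$, so we may assume that $0<r<s$. A move at $b$ now replaces $-a$ by $a':=b-a$ and changes nothing else. Then $w=-pa-qa'$ with $p,q$ positive and coprime, and the other rays subdivide the cone spanned by $a$ and $a'$ smoothly. If $p>q$, a move at $a$ replaces $p$ by $p-q$ and fixes the other rays. If $q>p$, we use $a'$ in the same way. The Euclidean algorithm ends with $w=-a-a'$, and that fan is smooth.

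Now let $u_1+u_2+u_3=0$ be the rays of $\P^2$. Suppose that there is one more ray, say between $u_1$ and $u_2$. A move at $u_3$ takes $u_2$ to $-u_1$, and the result satisfies $(*)$.

If there are five rays, apply the previous case to $u_1,u_2,u_3$ and one other ray, carrying the fifth along. These four become the fan of a Hirzebruch surface. Moves at its opposite rays make them $\pm e_1,\pm e_2$ for a basis $e_1,e_2$, and we may assume that the fifth ray lies between $e_1$ and $e_2$. Make a move at $-e_1$ in the upper half plane, and then a move at $-e_2$ in the left half plane. The four rays become $e_1,-e_2,-e_1-e_2,-e_1$, and the fifth is alone in the open upper half plane. This fan satisfies $(*)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:surfaces}}

Part (1) follows from Lemma~\ref{L:domain} and Theorem~\ref{T:orthants}(2).

For (2), the toric surface is $\P^2$, a Hirzebruch surface, or the blowup of a Hirzebruch surface in one point. In a suitable basis, its rays other than $(1,0)$ and $(0,1)$ are
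\[
  \{(-1,-1)\}\,,\quad\{(0,-1),(-1,-e)\}\,,\quad\mbox{or}\quad
  \{(0,-1),(-1,-e),(-1,-e-1)\}\,,
\]
with $e\geq0$. In the last two cases, $e$ moves at $(0,1)$ lead to the fans of Examples~\ref{Ex:quad} and~\ref{Ex:pent}. These examples and the proof of Lemma~\ref{L:move} give a tuning of the full patch on a polygon $\Delta_0$ with the same normal fan as $\Delta$. All edges of $\Delta_0$ other than the left and bottom edges have lattice length one.

The lengths of those edges determine a polygon with this fan, and they may be prescribed freely. Hence $\Delta=\Delta_0+R$ for a lattice polygon, segment, or point $R$. Multiply $F$ and the $H_i$ by the sum of all monomials with exponents in $R$. This does not change $\tau$. Each row of $\Delta$ at integer height is the sum of a row of $\Delta_0$ and a row of $R$, both with integer endpoints. So the resulting patch is full.

For (3), a parallelogram is a unit square for the lattice generated by its edges. If $\Delta$ is not a parallelogram, then three of its inner normals positively span the plane. Rescale them so that their sum is zero and the lattice they generate contains $\Z^2$. Let $M\subset\Z^2$ be the dual lattice. With respect to $M$, the normal fan of $\Delta$ refines that of $\P^2$. By part (2) and Lemmas~\ref{L:smoothing} and~\ref{L:move}, there is a patch with exponents in $M$, whose shape $\Delta_0$ has this normal fan, that can be tuned onto every convex $m$-gon. When $k$ is large and divisible, $k\Delta=\Delta_0+R$ for a polygon $R$ with vertices in $M$. Multiplying by the sum of the monomials with exponents in $R\cap M$ completes the proof.\qed

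\begin{remark}\label{R:lattice}
The passage to a sublattice can be necessary. Suppose that $\calA$ affinely generates $\Z^2$ and that the patch can be tuned. We claim that the primitive normals of $\Delta$ generate $\Z^2$. If not, there are a prime $p$ and an exponent $a\notin p\Z^2$ such that the divisor of $x^a$ on $X$ is divisible by $p$. Since $\tau$ is regular at the singular points of $X$, the map $\tau^{-1}$ contracts no curve to one of them. The divisor of $x^a\circ\tau^{-1}$ on $\P^2$ is therefore divisible by $p$. Then $x^a$ is a $p$th power in $\C(x,y)$, which is false. For example, no full patch on a dilate of the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$ can be tuned.
\end{remark}

\section{Birational orthants}\label{S:orthants}

\subsection{Facets and vertex figures}

The argument counts the orderings compatible with a valuation, a standard method in the theory of basic semialgebraic sets~\cite{ABR}.

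\begin{proof}[Proof of Theorem~$\ref{T:orthants}(1)$]
Let $P'\subset\R^{n-1}$ be a facet or a vertex figure of $P$. There are birational coordinates $(t,t_n)$ on $\R^n$, with $t\in\R^{n-1}$, that have the following property. For $t\notin\partial P'$ and all small $t_n\neq0$, the point lies in $P$ exactly when $t\in P'$ and $t_n>0$. For a facet, these are affine coordinates. For a vertex at the origin with vertex figure $P'\times\{1\}$, write a point as $t_n\cdot(t,1)$.

Fix a complete flag of faces of $P'$. Choose the affine coordinates $t_1,\dotsc,t_{n-1}$ so that the face of dimension $i$ spans $t_{i+1}=\dotsb=t_{n-1}=0$ and satisfies $t_i\geq0$. Consider points with
\[
  1\ \gg\ |t_1|\ \gg\ \dotsb\ \gg\ |t_n|\ >\ 0\,,
\]
where each coordinate is sufficiently small in terms of the earlier ones. Such a point lies in $P$ if and only if every $t_i$ is positive. At these points a nonzero rational function $f$ is asymptotic to a constant multiple of a monomial $t^{\nu(f)}$. The map $\nu$ is a valuation onto $\Z^n$, and its last coordinate is the order along $t_n=0$.

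Let $x_1,\dotsc,x_n$ exhibit $P$ as a birational orthant. Starting from positive $t_i$, any nontrivial change of signs leaves $P$, and so changes the sign of some $x_j$. The vectors $\nu(x_j)$ are therefore independent modulo $2$. In particular, distinct monomials in the $x_j$ have distinct values, and the value of a polynomial in the $x_j$ is that of one of its terms. As the $x_j$ generate the field, the $\nu(x_j)$ form a basis of $\Z^n$. Invertible monomial substitutions preserve the orthant, so we may assume that this is the standard basis.

Now $x_n$ has order one along $t_n=0$. The other $x_j$ restrict to functions $\bar x_1,\dotsc,\bar x_{n-1}$ of $t$, which are algebraically independent because their values are independent. The order of a polynomial in the $x_j$ is thus the least power of $x_n$ that occurs in it. Consequently every function of order zero restricts to a rational function of the $\bar x_j$, and these generate $\R(t)$.

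Finally, a general point $t$ lies in $P'$ if and only if $(t,t_n)\in P$ for small $t_n$ of one sign or the other. Since $x_n$ changes sign with $t_n$, this happens if and only if all $\bar x_j(t)$ are positive.
\end{proof}

\subsection{Adjoint forms}

A {\sl divisor} now means a prime divisor on any smooth complex variety birational to $\P^n$, identified with its valuation. The order along a divisor of a rational $k$-canonical form $f\,(dt_1\wedge\dotsb\wedge dt_n)^k$ depends only on that valuation.

\begin{lemma}\label{L:noform}
Let $P$ be a birational orthant and let $k\geq2$. No nonzero rational $k$-canonical form has at most simple poles along the facet hyperplanes of $P$ and no pole along any other divisor.
\end{lemma}

\begin{proof}
Some $x_j$ changes sign when we cross a facet at a general point, so it has a zero or a pole along that hyperplane. Thus no facet hyperplane is a divisor on the torus with coordinates $x_1,\dotsc,x_n$. Write the form as $g\,\omega^k$, where $\omega:=d\log x_1\wedge\dotsb\wedge d\log x_n$. Then $g$ has no pole on the torus. Compactify the torus to a projective space. Along each of the $n+1$ coordinate hyperplanes, $\omega^k$ has a pole of order $k\geq2$, so $g$ vanishes there. Hence $g=0$.
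\end{proof}

We construct forms using two elementary facts.
\begin{enumerate}
\item[(a)] A form $d\log f_1\wedge\dotsb\wedge d\log f_n$ has at most a simple pole along any divisor.
\item[(b)] Let $E$ be a divisor whose center on a smooth variety $Y$ has codimension at least two. An $n$-form that is regular at a general point of this center vanishes along $E$.
\end{enumerate}
Suppose that a $2$-canonical form on $Y$ has at most simple poles, which lie on a divisor with simple normal crossings. In local coordinates $t_i$ it is a regular function times the product of $\bigwedge d\log t_i$ and $\bigwedge dt_i$. By (a) and (b), it has no pole along any divisor that is exceptional over $Y$.

\begin{proof}[Proof of Theorem~$\ref{T:orthants}(2)$]
Suppose that $P$ has at least six sides. No three of their lines meet in a point of $\P^2$, so they have normal crossings. The form
\[
  \frac{(dt_1\wedge dt_2)^2}{h_1h_2\dotsb h_6}
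\]
is regular along the line at infinity. It contradicts Lemma~\ref{L:noform}.
\end{proof}

In dimension three, many facet planes may pass through one point.

\begin{lemma}\label{L:projection}
Let $P$ be a three-dimensional polytope. Suppose that a real point $o\in\P^3$ outside $P$ lies on all but at most three of the facet planes. Then $P$ is projectively equivalent to
\begin{equation}\label{E:roof}
  \{(p,t)\,:\,p\in B,\ \ 0\leq t\leq\min(r(p),s(p))\}\,,
\end{equation}
where the polygon $B$ is a facet and $r,s$ are affine functions. The facets whose planes contain $o$ lie over distinct sides of $B$.
\end{lemma}

\begin{proof}
Send a plane through $o$ that misses $P$ to infinity, so that the planes through $o$ become vertical. At most three facets are not vertical. After a reflection, just one of these bounds $P$ from below. Call it $B$, and take its plane to be $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:orthants}(3)$]
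No three facet planes contain a line, so two distinct points lie on at most two common facet planes. We first exclude two configurations.

Suppose that there are eight facet planes with at most four through any point. Then there is a $2$-canonical form on $\P^3$ whose divisor is minus their sum.

Suppose instead that there are nine facet planes with at most five through any point. Then at most three points lie on five of them. Indeed, given four such points, let $m_i$ be the number of them on the $i$th plane. From $\sum_{i=1}^9m_i=20$ we get $\sum\binom{m_i}{2}\geq13$, while the six pairs of points allow at most $12$. Choose a plane $L$ through the fivefold points. There is a $2$-canonical form whose divisor is $L$ minus the nine planes.

In either case, blow up the points that lie on four or five of the chosen planes. Their strict transforms then have simple normal crossings. Over a point on $m$ of the planes, the form has order $4-m$ along the exceptional divisor, or $5-m$ if the point lies on $L$. These orders are nonnegative. So both configurations contradict Lemma~\ref{L:noform}. This proves the statement about eight facets.

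Now suppose that $P$ has $d\geq9$ facets. By parts (1) and (2), its facets and vertex figures have at most five sides. A point on at least $d-3\geq6$ facet planes is real. It cannot lie in $P$, by the bound on vertex figures, and it cannot lie outside $P$, by Lemma~\ref{L:projection}. So at most $d-4$ of the $d$ planes pass through any point.

If $d\geq10$, we can delete a plane and keep this property with $d-1$ in place of $d$. To see this, note that at most two points lie on $d-4$ planes, as $3(d-4)-6>d$. Two such points share a plane, as $2(d-4)>d$. Delete a plane containing all such points. Repeating this leads to nine planes with at most five through any point, which we have excluded.
\end{proof}

\section{Solid patches}\label{S:solids}

We first list the admissible polytopes. There are nine combinatorial types of simple three-dimensional polytopes with at most seven facets~\cite{Gr}. Three have a hexagonal facet, and the others are the first six types in the introduction.

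An admissible polytope with eight facets has the form~\eqref{E:roof} over a pentagon $B$, by Lemma~\ref{L:projection}. As it is simple, $r$ and $s$ are positive and unequal at each vertex of $B$. The line $r=s$ cuts $B$ into two polygons with nine sides in all, which must be a quadrilateral and a pentagon. This is the seventh type. We write $W_6$, $W_7$, $W_8$ for the last three types, indexed by their numbers of facets.

\subsection{Isomorphisms}

Let $S$ and $S'$ be sets of real points of smooth real varieties. An {\sl isomorphism} $S\cong S'$ is an isomorphism between Zariski open neighborhoods that maps $S$ onto $S'$.

Let $S$ be a simple polytope, or the set $X_\geq$ for a smooth projective toric variety $X$. To {\sl blow up} a face of $S$, blow up its Zariski closure and take the closure of the preimage of the interior of $S$. Combinatorially, this cuts off the face. For $X_\geq$ it gives the nonnegative part of the toric blowup. Isomorphisms lift to blowups of corresponding faces.

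\begin{lemma}\label{L:Polya}
Let $X$ be the toric variety of a smooth lattice polytope $\Delta$, and let $P$ be a polytope. For all large $k$, any given isomorphism $\tau\colon X_\geq\to P$ is a tuning of the full patch of shape $k\Delta$.
\end{lemma}

\begin{proof}
Let $g$ be the sum of the $x^a$ for $a\in\Delta\cap\Z^n$. The functions $y_a:=x^a/g$ embed $X\setminus\{g=0\}$ as a closed subvariety of the hyperplane $\sum y_a=1$, and $X_\geq$ is its intersection with the standard simplex. Call a homogeneous polynomial in the $y_a$ a {\sl positive form} if all monomials of its degree have positive coefficients.

A polynomial that is positive on $X_\geq$ becomes positive on the simplex after we add a large multiple of the sum of the squares of the equations of $X$. P\'olya's theorem~\cite{Po} says that a form which is positive on the simplex becomes a positive form after multiplication by a high power of $\sum y_a$. So our polynomial agrees on $X$ with a positive form. A function that is regular on $X_\geq$ has a denominator that is positive there, namely a sum of squares of local denominators. Hence every positive regular function on $X_\geq$ is a quotient of positive forms.

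Let $\sigma_i$ be the sum of the $y_a$ for $a$ not on the $i$th facet of $\Delta$. As $\Delta$ is smooth, $\sigma_i$ is a local equation for the corresponding divisor at every point of $X_\geq$. So is $h_i\circ\tau$. Thus $h_i\circ\tau=\sigma_ip_i/q$ for positive forms $p_i$ and $q$. Multiplying by powers of $\sum y_a$, we may give $q$ and all $\sigma_ip_i$ the same degree $k$, for any large $k$. Now apply Lemma~\ref{L:polys} to $F:=g^kq$. Its exponents are the sums of $k$ lattice points of $\Delta$. Since $\Delta$ is very ample, these fill $k\Delta\cap\Z^n$ when $k$ is large.
\end{proof}

\subsection{Admissible polytopes are toric}

For a simple polytope $B$ and an affine function $g$, define
\[
  R(B,g)\ :=\ \{(p,z)\in B\times[0,\infty]\,:\,z\geq g(p)\}\ \subset\ B\times\P^1\,.
\]

\begin{lemma}\label{L:roof}
Let $Q$ be a simple polytope of the form~\eqref{E:roof}, where $B$ has any dimension and $r>0$ on $B$. If $s>0$ on $B$, then $Q\cong R(B,s-r)$. If $s$ is a facet form of $B$, then the blowup of $Q$ along the face $s=t=0$ is isomorphic to $R(B,s-r)$.
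\end{lemma}

\begin{proof}
The coordinate $\lambda:=t/s$ identifies the set $\{0\leq t\leq s\}$ in the first case, and its blowup in the second, with $B\times[0,1]$. Put $z:=r(1-\lambda)/\lambda\in[0,\infty]$. The condition $\lambda s\leq r$ becomes $z\geq s-r$.
\end{proof}

\begin{proposition}\label{P:polytopes}
Every admissible polytope $P$ is isomorphic to $X_\geq$ for some smooth projective toric threefold $X$.
\end{proposition}

\begin{proof}
This is clear for the tetrahedron. Suppose that $P$ is combinatorially a prism, and let $h,h'$ be the facet forms of its two ends. The fibers of $h/(h+h')\colon P\to[0,1]$ are polygons with the same number of sides, at most five. The maps of Examples~\ref{Ex:quad} and~\ref{Ex:pent} are isomorphisms that depend regularly on the polygon. So $P\cong Z_\geq\times[0,1]$ for a smooth toric surface $Z$.

We claim that in the remaining cases $P\cong R(B,g)$, where $B$ is a triangle, a square, or a pentagon for $W_6$, $W_7$, or $W_8$. Here $g$ is negative at two, three, or two vertices of $B$, respectively, and positive at the others. For $W_8$ this follows from Lemma~\ref{L:roof}. It does for $W_6$ as well, since a triangular prism is projectively equivalent to a product.

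For $W_7$, omitting the triangular facet leaves a polytope that is projectively a combinatorial cube. Let $h_i,h_i'$ be its pairs of opposite facet forms, where $h_1=h_2=h_3=0$ is the vertex that was cut off. For $y\in[0,\infty]^3$, the planes $h_i=y_ih_i'$ successively cut the cube down to a quadrilateral, a segment, and a point. By Cramer's rule, this point has homogeneous coordinates that are multilinear in $y$. We obtain an isomorphism of the cube with $[0,\infty]^3$, under which $P$ is defined by
\[
  y_3\,m(y_1,y_2)\ \geq\ 1-ay_1-by_2-cy_1y_2\,.
\]
Here $m$ is bilinear, and the signs at the vertices show that $a,b,c$ and the four coefficients of $m$ are positive. Rescale $y_1$ and $y_2$ by a common factor so that $c=1+a+b$, and divide the inequality by $(1+y_1)(1+y_2)$. The left side becomes a coordinate $z\in[0,\infty]$. The right side becomes $1-(1+a)p_1-(1+b)p_2$, where $p_i:=y_i/(1+y_i)\in[0,1]$. This proves the claim.

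Choose a side of $B$ on which $g<0$. Let $s$ be a large multiple of its facet form, so that $r:=s-g$ is positive on $B$. By Lemma~\ref{L:roof}, $P$ is isomorphic to the blowup along an edge of the polytope~\eqref{E:roof} defined by these $r$ and $s$. In the three cases, that polytope is a triangular prism, of type $W_6$, or a pentagonal prism. So the cases follow in turn.
\end{proof}

\subsection{Toric varieties of the same type}

\begin{proposition}\label{P:toric}
Let $X$ and $X'$ be the toric varieties of smooth lattice polytopes that are polygons with at most five sides or have one of the seven types. Every combinatorial equivalence of the polytopes is induced by an isomorphism $X_\geq\cong X'_\geq$.
\end{proposition}

\begin{proof}
Every line bundle on a smooth projective toric variety is a difference of very ample ones. Each of these has a section, the sum of its monomials, that is positive on the nonnegative part. These sections trivialize any toric fiber bundle. So the nonnegative part of such a bundle is isomorphic to the product of those of its base and its fiber. If the polytope is combinatorially a product of simplices, then $X$ is an iterated projective bundle~\cite[Section~4]{Ba}, and the proposition follows.

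In the other cases, $X$ is a $\P^1$-bundle or a toric blowup of a smooth projective toric variety. This is well known for surfaces. For threefolds with at most seven rays it is contained in the classification of Miyake and Oda~\cite[Theorem~9.6]{Oda}, whose exceptions have a hexagonal facet or are not projective. For $W_8$, take an extremal contraction on which $-K_X$ is positive~\cite{Re}. On a smooth toric threefold, such a contraction is a projective bundle, a smooth blowdown, or the contraction of a plane. The last is impossible, as $W_8$ has no triangle.

Fix a type with labeled facets, and use induction on the dimension and the number of facets. The {\sl collapse} of a blowdown is its combinatorial description: the facet that disappears and the face to which it is contracted. A collapse leads to a smaller type in our list. By induction, two varieties that admit the same collapse have isomorphic nonnegative parts. Say that two collapses are {\sl linked} if some variety admits both. We check that all collapses give the same isomorphism class, using the symmetries of each type to relabel our examples.

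{\sl The pentagon.} The blowup of $\P^2$ in two points admits the collapses of three consecutive sides. These links connect all five collapses.

{\sl The pentagonal prism.} A $\P^1$-bundle gives the product of a pentagon and an interval. Each quadrilateral facet has two collapses. One leads to a cube, and occurs on $Z\times\P^1$ for a toric surface $Z$. The other leads to $W_6$. It occurs on the $Z$-bundle over $\P^1$ in which the rays of the two pentagons sum to the ray of this quadrilateral. Both give the product.

{\sl Type $W_6$.} There is one collapse for each of the two triangles and each of the two quadrilaterals. The blowup of $\P^3$ in two points links the two triangles. Its blowup in a point and a disjoint line links each quadrilateral to a triangle.

{\sl Type $W_7$.} The triangle has one collapse. The three quadrilaterals have six, which are permuted transitively by the symmetries. The blowup of $\P^2\times\P^1$ in a line $\{p\}\times\P^1$ and a disjoint point links each of these to the triangle.

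{\sl Type $W_8$.} The four quadrilaterals are permuted transitively. Each has one collapse to a pentagonal prism and one to $W_7$. Blow up $(\P^1)^3$ by adding the rays $e_1+e_2$ and $e_3-e_2$. This variety admits all four collapses of the first kind, because also
\[
  e_2=(e_1+e_2)+(-e_1)\qquad\mbox{and}\qquad -e_2=(e_3-e_2)+(-e_3)\,.
\]
Next, blow up $(\P^1)^3$ in a fixed point and then in the strict transform of an invariant line through it. The same variety results from blowing up the line and then the fiber over the point. This links each collapse of the second kind to one of the first kind.
\end{proof}

\subsection{Proof of Theorem~\ref{T:solids}}

Part (1) and the necessity in part (2) follow from Lemma~\ref{L:domain} and Theorem~\ref{T:orthants}(1)--(3). Conversely, let $P$ be admissible and combinatorially equivalent to the smooth polytope $\Delta$, whose toric variety is $X$. Propositions~\ref{P:polytopes} and~\ref{P:toric} give an isomorphism $X_\geq\cong P$ that induces this equivalence. By Lemma~\ref{L:Polya}, it is a tuning of the full patch of shape $k\Delta$ for all large $k$.\qed

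\section{Higher dimensions}\label{S:higher}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem~$\ref{T:orthants}(4)$]
By induction on $n$ and Theorem~\ref{T:orthants}(1), the facets and vertex figures of $P$ have at most $f$ facets, where $f$ depends only on $n$. Thus each point of $P$ lies on at most $f$ facets, and each facet meets at most $f2^f$ others.

Fix $N>\max(f,\ n2^n+4n^3+n+1)$. A vector space $V$ of linear forms with $\dim V\geq2$ is {\sl rich} if it contains $N$ facet forms, any $\dim V$ of which are independent. A facet is {\sl poor} if its form lies in no rich space. Color each set of at most $n+2$ facet forms according to whether it is independent. By Ramsey's theorem there is a number $N_1$, depending only on $n$, such that any $N_1$ facet forms include $N$ that span a rich space. So fewer than $N_1$ facets are poor. We will show that every other facet meets a poor one. Then $P$ has at most $N_1(f2^f+1)$ facets.\smallskip

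{\sl Step $1$. The ratios of two forms lying in a common rich space generate a field of transcendence degree less than $n$.}

Suppose not. Then there are rich spaces $V_1,\dotsc,V_n$, possibly repeated, and algebraically independent ratios $\rho_1,\dotsc,\rho_n$ with $\rho_l$ taken from $V_l$. Blow up all nonempty intersections of the linear spaces $\{V_l=0\}\subset\P^n$, in order of increasing dimension. This gives a smooth projective variety $Y$ with fewer than $2^n$ exceptional divisors, on which each projection $\pi_l\colon Y\to\P(V_l^*)$ is a morphism~\cite{DP}.

At most $n$ of the $N$ distinguished forms in $V_l$ vanish at any point of $\P(V_l^*)$. Discard those that vanish on the image of an exceptional divisor. There are at most $n2^n$ of these. Let $A_l$ be the set of forms that remain. For $h\in A_l$, the set $\pi_l^{-1}\{h=0\}$ is the strict transform $D_h$ of the facet hyperplane. So a point of $Y$ lies on at most $n^2$ of the divisors $D_h$ with $h\in A_1\cup\dotsb\cup A_n$.

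Now choose $2n^2$ nonzero forms
\[
  d\log\frac{h_1}{h'_1}\wedge\dotsb\wedge d\log\frac{h_n}{h'_n}\,,\qquad h_l,h_l'\in A_l\,,
\]
so that no facet is used in two of them. This can be done one form at a time. At most $4n^3$ facets are used in all, so the unused elements of $A_l$ always span $V_l$. Then $d\rho_l$ is a combination of the logarithmic differentials of their ratios. As $\bigwedge d\rho_l\neq0$, some choice gives a nonzero form.

Let $\eta$ be the product of these $2n^2$ forms. On $Y$, each factor is regular away from the divisors $D_h$ that it uses. So the poles of $\eta$ on $Y$ are simple and lie along facet hyperplanes. Let $E$ be exceptional over $Y$. At most $n^2$ factors fail to be regular at a general point of its center, and by (a) each has at most a simple pole along $E$. The other factors, at least $n^2$ in number, vanish along $E$ by (b). Thus $\eta$ has no pole along $E$. This contradicts Lemma~\ref{L:noform}.\smallskip

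{\sl Step $2$. A facet that is not poor meets a poor facet.}

By Step 1, at a general real point the differentials of all these ratios vanish on a common nonzero tangent vector. A ratio of linear forms on a line is constant if it has a critical point. So every rich space restricts to a space of dimension at most one on the line in that direction. This is a closed condition on lines. By compactness, such a real line passes through every real point.

Let $h$ be a facet form in a rich space $V$. Take a point $p$ in the relative interior of its facet, and a line $\ell$ through $p$ as above. Another facet form in $V$ is nonzero at $p$. On $\ell$ the form $h$ is a multiple of that one, so $h$ vanishes on $\ell$. Follow $\ell$ to a point $q$ on the boundary of the facet. Some facet form $h'$ vanishes at $q$ but not at $p$.

Suppose that $h'$ lies in a rich space. Then every form in that space is a multiple of $h'$ on $\ell$, and so vanishes at $q$. This puts $q$ on at least $N>f$ facets, which is impossible. Hence the facet of $h'$ is poor.
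\end{proof}

\subsection{Proof of Theorem~\ref{T:finite}}

Finiteness and the upper bounds follow from Lemma~\ref{L:domain} and Theorem~\ref{T:orthants}. It remains to give an example with $3n-1$ facets.

Take intervals $I_i=[\alpha_i,\beta_i]$ for $i=1,\dotsc,n$ with
\begin{equation}\label{E:chain}
  \alpha_{i+1}<\alpha_i<\beta_{i+1}<\beta_i\qquad\mbox{and}\qquad\beta_{i+2}<\alpha_i\,.
\end{equation}
The polytope
\[
  P_n\ :=\ \{t\in I_1\times\dotsb\times I_n\,:\,t_1\geq t_2\geq\dotsb\geq t_n\}
\]
is simple and has $3n-1$ facets. We show by induction that $P_n\cong(X_n)_\geq$ for a fixed smooth projective toric variety $X_n$, by an isomorphism that depends regularly on the endpoints of the intervals. For $n=1$, take $X_1=\P^1$.

Over $P_{n-1}$, the polytope $P_n$ is given by $\alpha_n\leq t_n\leq\min(\beta_n,t_{n-1})$. Let $Q$ be given over $P_{n-1}$ by $\alpha_{n-1}\leq t_n\leq\min(\beta_n,t_{n-1})$. By Lemma~\ref{L:roof}, both $P_n$ and the blowup of $Q$ along $t_n=t_{n-1}=\alpha_{n-1}$ are isomorphic to $R(P_{n-1},t_{n-1}-\beta_n)$.

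The fiber of $Q$ over $t_n\in[\alpha_{n-1},\beta_n]$ is $P_{n-1}$ with $\alpha_{n-1}$ replaced by $t_n$. These $n-1$ intervals still satisfy~\eqref{E:chain}. By induction, $Q\cong(X_{n-1}\times\P^1)_\geq$. We may therefore take $X_n$ to be a toric blowup of $X_{n-1}\times\P^1$. All the formulas used are regular in the endpoints. By Lemma~\ref{L:Polya}, the full patch on a large dilate of a polytope of $X_n$ can be tuned onto $P_n$.\qed

\end{document}
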